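# The Exponentially Regulated Soft Function as a Null Hexagon

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exponential regulator obtains the transverse momentum dependent (TMD) soft function as a limit of the fully differential soft function, which is known through three loops. We show that in a massless gauge theory the fully differential soft function is the limit of a null hexagonal Wilson loop divided by two null rectangles. In planar $\mathcal N=4$ super Yang-Mills theory this fixes its kinematic dependence to all orders, in terms of the six-gluon remainder function on the Euclidean line $(u,u,1)$. The formula reproduces the known two- and three-loop functions, and existing amplitude results extend it to eight loops. We derive an exact relation between the TMD and threshold constants and evaluate it at four and five loops. The ratio of the soft function to its TMD limit is exactly the hexagon of the flux-tube expansion. We use this to resum the first power correction in the regulator at next-to-leading logarithmic accuracy.

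## I. Introduction

Soft functions for transverse momentum observables have rapidity divergences that dimensional regularization does not control. Li, Neill and Zhu [1] regulate them by damping the total energy of the soft radiation. The regulated object is the fully differential soft function [2]. It depends nontrivially on a single ratio $x$, and reduces to the threshold soft function at $x=0$ and to the TMD soft function as $x\to-\infty$. Ref. [1] bootstrapped it from an empirical ansatz of harmonic polylogarithms (HPLs), and suggested that it might be exactly calculable in planar $\mathcal N=4$ super Yang-Mills theory (SYM).

Li and Zhu [3] carried the bootstrap to three loops in both SYM and QCD. Beyond that order, progress has concerned the anomalous dimensions. Vladimirov [4] related the rapidity and soft anomalous dimensions by a conformal map, which led to the four-loop rapidity anomalous dimension [5, 6]. To our knowledge, the function itself has not been obtained beyond three loops in either theory.

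In this paper we determine its $x$-dependence in planar SYM to all orders:

$$
\boxed{\;\ln\frac{S(\vec b_\perp,\tau)}{S_{\rm thr}(\tau)}=\frac{\Gamma}{2}\,{\rm Li}_2(x)+R(u,u,1)-R(1,1,1),\qquad u=\frac1{1-x}.\;}\tag{1}
$$

Here $\Gamma$ is the cusp anomalous dimension and $R$ is the hexagon remainder function. Our derivation has the usual status of an effective theory factorization theorem: it holds order by order in perturbation theory and rests on the method of regions. We test it against the full three-loop result.

Several earlier ideas enter. Korchemsky and Marchesini [7] described the Drell-Yan soft function as a Wilson loop, and its anomalous dimension is known to be related to that of closed null polygons [7, 8]. Our factorization extends this relation to the whole function. The remainder function is defined through the conformal Ward identity [9] and has been bootstrapped through eight loops [10–13]. The line $(u,u,1)$ was studied in those papers, and on another Riemann sheet it describes self-crossing loops [14]. For power corrections we use the flux-tube expansion [15]. Alday and Strominger [16] recently obtained from it the leading logarithms of $R$ in the soft limit. We recover these and compute the next tower.

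Section II collects definitions and published inputs. Section III derives the factorization, and Section IV derives and tests Eq. (1). Section V treats the TMD limit and its power corrections. Fixed-order data and one technical step are in the appendices.

## II. Review of the Soft Function and Null Polygons

Let $n,\bar n$ be null with $n\cdot\bar n=2$. Let $O(b)=S_{\bar n}^\dagger(b)S_n(b)$ be the product of two fundamental Wilson lines running from the infinite past to $b$. The fully differential soft function is

$$
S(b)=\frac1{N_c}{\rm tr}\,\langle0|\bar{\rm T}[O^\dagger(b)]\,{\rm T}[O(0)]|0\rangle .\tag{2}
$$

By boost invariance we may take

$$
b=t(n+\bar n)+b_\perp,\qquad x=\frac{\vec b_\perp^{\,2}}{4t^2}.\tag{3}
$$

Positivity of the energy makes $S$ analytic for ${\rm Im}\,t<0$. The exponential regulator is the choice $2t=-ib_0\tau$, with $b_0=2e^{-\gamma_E}$. Then $x=-\vec b_\perp^{\,2}/(b_0\tau)^2$, as in Ref. [1]. The threshold function $S_{\rm thr}$ is the value at $x=0$. The TMD function $S_\perp$ consists of the terms that do not vanish as $\tau=1/\nu\to0$.

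In planar SYM we use $g^2=\alpha_sN_c/(4\pi)$ and $\Gamma=4g^2-8\zeta_2g^4+\dots$. The SYM results of Refs. [1, 3] are for adjoint lines, for which $\ln S$ is twice ours.

For a null polygon with vertices $x_i$, define

$$
Y_i=\ln\big[\mu^2(-x_{i-1,i+1}^2+i0)/b_0^2\big].
$$

The renormalization group and the conformal Ward identity [9] give the renormalized time-ordered loops as

$$
\ln W_4=-\frac\Gamma2Y_1Y_2+\gamma\,(Y_1+Y_2)+k_4,\tag{4}
$$

$$
\ln W_6=\sum_{i=1}^6\Big[\frac\Gamma8Y_i(Y_{i+3}-2Y_{i+1})+\frac\gamma2Y_i\Big]+\frac\Gamma4\sum_{j=1}^3{\rm Li}_2\Big(1-\frac1{u_j}\Big)+R(u_1,u_2,u_3)+k_6.\tag{5}
$$

Eq. (5) is written in the BDS-like form [12, 17]. The quantities $\gamma,k_4,k_6$ depend only on the coupling, and

$$
u_1=\frac{x_{13}^2x_{46}^2}{x_{14}^2x_{36}^2},\qquad u_2=\frac{x_{24}^2x_{15}^2}{x_{25}^2x_{14}^2},\qquad u_3=\frac{x_{35}^2x_{26}^2}{x_{36}^2x_{25}^2}.\tag{6}
$$

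We use the standard properties of $R$ [10, 11]. It starts at two loops, is symmetric in its arguments, and vanishes in the collinear limit $u_2\to0$, $u_1+u_3\to1$. On the Euclidean sheet its only singularities are logarithmic branch points at $u_j=0,\infty$. Near $(0,0,1)$, each order is a polynomial in $\ln u_1$ and $\ln u_2$ whose coefficients are power series in $u_1$, $u_2$ and $1-u_3$. When quoting multi-loop values of $R$ we rely on the duality between Wilson loops and amplitudes.

## III. Closing the Contour

### Operator ordering

Take $t>0$ and $0\le x<1$, so that $b$ lies inside the future light cone of the origin. This range fixes $S$ everywhere by analyticity.

The lines of $O^\dagger(b)$ lie on the past light cone of $b$. No two points of a light cone are timelike separated, so $\bar{\rm T}$ can be replaced by ${\rm T}$. As usual, pairs of points on one null ray are understood as limits of spacelike pairs.

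The lines of $O(0)$ lie strictly inside the same cone. Hence no point of $O^\dagger(b)$ is in their causal past, and the two time-ordered products merge:

$$
S(b)=\frac1{N_c}{\rm tr}\,\langle0|{\rm T}[O^\dagger(b)O(0)]|0\rangle .\tag{7}
$$

### The hexagon

Write $(\alpha,\beta,\vec r)$ for the point $\alpha n+\beta\bar n+r_\perp$, whose square is $4\alpha\beta-\vec r^{\,2}$. We cut off the four lines at a large distance $\Lambda$ and join them in pairs:

$$
\begin{aligned}
x_1&=(0,0,\vec0), & x_2&=(-\Lambda,0,\vec0), & x_3&=(-\Lambda+tx,\,t,\,\vec b_\perp),\\
x_4&=(t,t,\vec b_\perp), & x_5&=(t,\,-\Lambda+tx,\,\vec b_\perp), & x_6&=(0,-\Lambda,\vec0).
\end{aligned}\tag{8}
$$

The two short sides are null because $\vec b_\perp^{\,2}=4t^2x$. With $\Lambda'=\Lambda+t(1-x)$, the nine diagonals are

$$
\begin{gathered}
x_{13}^2=x_{15}^2=-4t\Lambda,\qquad x_{24}^2=x_{46}^2=4t\Lambda',\qquad x_{14}^2=4t^2(1-x),\\
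x_{26}^2=-4\Lambda^2,\qquad x_{35}^2=-4\Lambda'^2,\qquad x_{25}^2=x_{36}^2=-4\Lambda\Lambda'.
\end{gathered}\tag{9}
$$

Therefore, for every $\Lambda$,

$$
u_1=u_2=\frac1{1-x},\qquad u_3=1.\tag{10}
$$

Only $x_{14}^2$, $x_{24}^2$ and $x_{46}^2$ are timelike. This configuration is reached from the Euclidean region by rotating these three invariants through a common phase, as the $i0$ prescription dictates. The phase cancels in each ratio of Eq. (6) along the whole path. The cross ratios therefore stay on the Euclidean sheet, where $u_3=1$ is a regular point.

### Factorization

We now expand the bare hexagon in $\lambda=\sqrt{t/\Lambda}$, in any massless gauge theory, by the method of regions [18]. Set $k^+=\bar n\cdot k$ and $k^-=n\cdot k$. The phases $e^{ik\cdot x_i}$ supply two scales for $k^\pm$, namely $1/t$ and $1/\Lambda$. The on-shell modes have

$$
t\,(k^+,k^-,k_\perp)\sim(1,1,1),\quad(1,\lambda^2,\lambda),\quad(\lambda^2,1,\lambda),\quad(\lambda^2,\lambda^2,\lambda^2).\tag{11}
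$$

We call them soft, $n$-collinear, $\bar n$-collinear and ultrasoft. Modes with a light-cone component much larger than $1/t$ do not resolve the length $t$ and give scaleless integrals.

There is no separate Glauber region. Glauber exchange is local in the $(\alpha,\beta)$ plane, and the projection of the contour onto that plane does not cross itself. A pinch between the two collinear sectors would require collinear quanta both before and after the sectors meet. But all $n$-collinear sources lie at light-front time $\alpha\lesssim0$, and the final state is the vacuum, so no such quanta exist afterwards.

The soft modes have the shortest wavelength and are integrated out first. They see the long sides as infinite, and contribute in three places.

1. Near the origin they see the contour of Eq. (7).
2. Near the side $x_2x_3$ they see two semi-infinite lines along $n$, joined by a null vector $q$. No nonzero invariant of $n$ and $q$ is unchanged by rescaling $n$, so all corrections are scaleless. The same holds near $x_5x_6$.
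3. Along the long sides they see two infinite parallel lines. The only invariant that is unchanged by rescaling $n$ is $b^2$. It is removed by the symmetry $b\to b+cn$, since $n\cdot b\ne0$. These corrections are also scaleless.

Next consider the $n$-collinear field. Its only component of order $1/t$ is $\bar n\cdot A$, and over distances of order $t$ it varies only along $\bar n$. Within any region of size $t$ it is therefore a pure gauge, up to $\mathcal O(\lambda)$. Gauge invariance then fixes how it enters the soft matching: the two $n$-lines are joined at each end by a straight Wilson line along $t\bar n$.

This field resolves neither $\vec b_\perp$ nor shifts of order $t$ along $n$. Its contour is thus the null rectangle

$$
0\;\to\;-\Lambda n\;\to\;-\Lambda n+t\bar n\;\to\;t\bar n\;\to\;0,\tag{12}
$$

whose squared diagonals are $\mp4t\Lambda$. The $\bar n$-collinear sector gives the mirror image of this rectangle.

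Ultrasoft fields see each pair of long sides as one line traversed twice in opposite directions. They cancel after the usual decoupling transformation [18]. Finally, each collinear expectation value is proportional to the unit matrix in color, which closes the indices of the soft coefficient into the trace of Eq. (7). We obtain

$$
\boxed{\;W_6=S(b)\,\big[W_4(-4t\Lambda,\,4t\Lambda)\big]^2\,\big(1+\mathcal O(\lambda)\big).\;}\tag{13}
$$

The relation is linear in the logarithms of the three functions, so it also holds after minimal subtraction. All dependence on $\vec b_\perp$ resides in $S$.

## IV. The Soft Function to All Orders

We now specialize to planar SYM. By Eq. (9), $Y_6=Y_2$ and $Y_5=Y_3$, while $Y_4\to Y_1$ as $\Lambda\to\infty$. The two logarithms of the rectangle are $Y_2$ and $Y_3$. The logarithmic terms of $\ln W_6-2\ln W_4$ are then

$$
\frac\Gamma4(2Y_2-Y_1)(2Y_3-Y_1)-\gamma\,(Y_2+Y_3-Y_1).\tag{14}
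$$

Define $L_\tau=\ln[\mu^2(-4t^2+i0)/b_0^2]$. Then $2Y_2-Y_1=L_\tau-i\pi$ and $2Y_3-Y_1=L_\tau+i\pi$. Since $1-1/u=x$, Eqs. (10) and (13) give

$$
\ln S=\frac\Gamma4L_\tau^2-\gamma L_\tau+c^s+\frac\Gamma2{\rm Li}_2(x)+R(u,u,1)-R(1,1,1),\tag{15}
$$

where $c^s=k_6-2k_4+\pi^2\Gamma/4+R(1,1,1)$.

Both sides are analytic for ${\rm Im}\,t<0$. Continuing to $2t=-ib_0\tau$ sends $L_\tau$ to $\ln(\mu^2\tau^2)$ and moves $x$ to the negative axis without meeting the cut $x\ge1$. Subtracting the value at $x=0$ gives Eq. (1).

This calculation also tests the factorization at all orders. The length $\Lambda$ has cancelled, and the phases have combined into a function that is real for real $\tau$. The $\mu$-dependence is that required in Ref. [1], with $\gamma$ equal to the threshold anomalous dimension $\gamma_s$.

In terms of the normalized amplitude $\mathcal E\propto\exp[\frac\Gamma4\sum_j{\rm Li}_2(1-1/u_j)+R]$ of Refs. [12, 13], the result is simply

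$$
S=S_{\rm thr}\,\frac{\mathcal E(u,u,1)}{\mathcal E(1,1,1)}.\tag{16}
$$

The ancillary file `EZMHVg_uu1_lin.txt` of Ref. [13] gives $\mathcal E(u,u,1)$ in HPLs. Eq. (16) therefore supplies $S/S_{\rm thr}$ through eight loops.

### Comparison with fixed order

At one loop, Eq. (1) gives $2g^2{\rm Li}_2(x)$, in agreement with Ref. [1].

At higher orders we write HPLs as words in letters $e_0,e_1$, and abbreviate $e_ie_j\cdots$ by $[ij\cdots]$. Put $y=1-u=x/(x-1)$. Since

$$
\frac{dx}x=\frac{dy}y+\frac{dy}{1-y},\qquad\frac{dx}{1-x}=-\frac{dy}{1-y},
$$

a word in $x$ that ends in $e_1$ is converted to argument $y$ by

$$
e_0\to e_0+e_1,\qquad e_1\to-e_1.\tag{17}
$$

Expand $R=\sum_L(2g^2)^LR^{(L)}$, and let $\delta R^{(L)}=R^{(L)}(u,u,1)-R^{(L)}(1,1,1)$. According to Eq. (1), the $x$-dependent part of the adjoint $L$-loop soft function, minus its term $\Gamma H_2$, equals $2^{L+1}\delta R^{(L)}$.

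At two loops, the result of Ref. [1] for this difference is $-8e_0(e_0+e_1)(e_0+2e_1)e_1$. Applying Eq. (17), we predict

$$
\delta R^{(2)}=(e_0+e_1)\,e_0\,(e_0-e_1)\,e_1 .\tag{18}
$$

The same substitution in the three-loop result of Ref. [3] predicts

$$
\delta R^{(3)}=-(e_0+e_1)\Big\{\tfrac12\Pi+\zeta_2\big([00]-3[01]-2[10]\big)+2\zeta_4\Big\}e_1,\tag{19}
$$

where

$$
\begin{aligned}
\Pi={}&6[0000]-10[0001]-3[0010]+9[0011]+[0100]+3[0101]\\
&+2[0110]+3[1000]-3[1001]+[1010]+3[1011].
\end{aligned}
$$

The remainder functions of Ref. [10] are listed in Appendix A. Expanding their products with the shuffle algebra reproduces Eqs. (18) and (19) term by term. The comparison has no free parameters, and the two sets of results were obtained independently.

### The bootstrap ansatz

Eq. (1) explains the ansatz of Ref. [1]. On the line $(u,u,1)$, hexagon functions reduce to HPLs with indices in $\{0,1\}$, and Eq. (17) preserves this alphabet. Regularity at $u=1$ forces the last index to be $1$.

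The final-entry condition [12] allows only $d\ln[(1-u)/u]=dx/x$ in the differential along the line. This forces the first index to be $0$. The ansatz is thus valid at every order at which $R$ has these properties, which includes all orders through eight loops. The final-entry condition follows from supersymmetry, consistent with the failure of the first-index rule in three-loop QCD [3].

## V. The TMD Limit and Its Power Corrections

### Leading power

Let $\ell=\ln(-x)$ and $L_b=L_\tau+\ell=\ln(\mu^2\vec b_\perp^{\,2}/b_0^2)$. As $\tau\to0$ we have $u\to0$ and $R(u,u,1)\to0$. Using ${\rm Li}_2(x)=-\frac12\ell^2-\zeta_2-{\rm Li}_2(1/x)$ in Eq. (15), we find

$$
\ln S_\perp=\frac\Gamma4\big(L_b^2-2L_b\ell\big)+\gamma_s(\ell-L_b)+c^\perp,\tag{20}
$$

$$
c^\perp-c^s=-\frac{\zeta_2}2\Gamma-R(1,1,1).\tag{21}
$$

Eq. (20) is linear in the rapidity logarithm, and it reproduces the known equality $\gamma_r=\gamma_s$ [4]. Eq. (21) is the corresponding exact relation between the constants. With the data of Appendix A, in the adjoint normalization,

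$$
\begin{aligned}
2(c^\perp-c^s)={}&-4\zeta_2\,g^2+40\zeta_4\,g^4-\Big(\frac{1288}3\zeta_6+16\zeta_3^2\Big)g^6\\
&+\big(5228\zeta_8+80\zeta_2\zeta_3^2+80\zeta_3\zeta_5-48\zeta_{5,3}\big)g^8\\
&-\Big(\frac{346504}5\zeta_{10}+1408\zeta_4\zeta_3^2+1408\zeta_2\zeta_3\zeta_5-2016\zeta_3\zeta_7\\
&\qquad-888\zeta_5^2-96\zeta_2\zeta_{5,3}-384\zeta_{7,3}\Big)g^{10}+\dots
\end{aligned}\tag{22}
$$

The first line agrees with Refs. [1, 3], and the remaining terms are new. In particular, the multiple zeta value $\zeta_{5,3}$ enters at least one of the two constants at four loops.

### All powers

The flux-tube expansion [15] computes a finite ratio of Wilson loops $\mathcal W$. In the form given in Ref. [11], $\ln\mathcal W=R+\frac\Gamma4X$, with

$$
X=2\zeta_2-\sum_j{\rm Li}_2(1-u_j)-\ln\frac{u_1u_2}{u_3(1-u_2)}\ln(1-u_2)-\ln u_1\ln u_3 .\tag{23}
$$

The flux-tube time $\xi$, position $\sigma$ and angle $\phi$ are defined by

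$$
u_2=\frac1{1+e^{2\xi}},\qquad u_1=\frac{e^{-2\sigma}u_3}{1+e^{-2\xi}},\qquad\frac1{u_3}=1+e^{-2\sigma}+e^{-2\xi}+2e^{-\sigma-\xi}\cos\phi.\tag{24}
$$

Our line is $\sigma=\xi=\ell/2$, $\phi=\pi$. On it, the identity ${\rm Li}_2(1-u)=-{\rm Li}_2(x)-\frac12\ln^2u$ gives

$$
X=2{\rm Li}_2(x)+\ell^2+2\zeta_2=-2{\rm Li}_2(1/x).
$$

Eqs. (15) and (20) give $\ln(S/S_\perp)=R-\frac\Gamma2{\rm Li}_2(1/x)$. Hence

$$
\boxed{\;S=S_\perp\;\mathcal W\big(\sigma=\xi=\ell/2,\ \phi=\pi\big).\;}\tag{25}
$$

Every power correction to the exponential regulator is thus a contribution of flux-tube excitations. The integrability proposal of Ref. [15] specifies these contributions at finite coupling. Granting that proposal, Eq. (25) is a finite-coupling representation of $S/S_\perp$.

### Resumming the first power correction

Write

$$
\ln\frac S{S_\perp}=\frac{b_0^2\tau^2}{\vec b_\perp^{\,2}}\,C(\ell)+\mathcal O(\tau^4),\tag{26}
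$$

where the error is understood up to logarithms.

Near $(0,0,1)$, the first-order part of $R$ has the form $A_1u_1+A_2u_2+A_3(1-u_3)$, with $A_i$ polynomials in the logarithms. Vanishing in the two collinear limits requires $A_1=A_2=-A_3$. Therefore

$$
R=(u_1+u_2+u_3-1)\,h(\sigma,\xi)+\dots=-2\cos\phi\;e^{-\sigma-\xi}\,h(\sigma,\xi)+\dots,\tag{27}
$$

and $h$ is symmetric because $R$ is.

Only one-gluon states contribute at order $e^{-\xi}$ [19]:

$$
\mathcal W=1-2\cos\phi\int\frac{dp}{2\pi}\,\hat\mu(p)\,e^{ip\sigma-\xi E(p)}+\mathcal O(e^{-2\xi}).\tag{28}
$$

Both $\hat\mu$ and $E-1$ are $\mathcal O(g^2)$. At each order, the nearest singularity in the upper half plane is a pole at $p=i$. Set $p=i(1+P)$ and $E=1+P'$. At large $\sigma$ the integral becomes $e^{-\sigma-\xi}f$, where

$$
f(\sigma,\xi)=-\mathop{\rm Res}_{P=0}\;\hat\mu\,e^{-\sigma P-\xi P'}.\tag{29}
$$

The corresponding term of $X$ is $-2\cos\phi\,e^{-\sigma-\xi}(2\sigma+1)$. Comparing with Eq. (27), and using $C=2h+\Gamma/2$ on our line, we have to all orders

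$$
h=f-\frac\Gamma4(2\sigma+1),\qquad C=2f\Big(\frac\ell2,\frac\ell2\Big)-\frac\Gamma2\ell.\tag{30}
$$

We now expand in $g^2$ at fixed $a=\Gamma\sigma/2$ and $a'=\Gamma\xi/2$. Appendix B shows that the dispersion relation can be parametrized as

$$
P=\frac\Gamma{2z}+\mathcal O(g^6),\qquad P'=\frac\Gamma2\Big[\frac1{1-z}-\frac{g^2}{z(1-z)^3}\Big]+\mathcal O(g^6).\tag{31}
$$

This change of variable reverses the orientation of the contour. Thus

$$
f=-\mathop{\rm Res}_{z=0}\,m(z)\,e^{-\sigma P-\xi P'},\qquad m=-\hat\mu\,\frac{dP}{dz}.
$$

The symmetry of $h$ fixes $m$ to the accuracy we need. By Eqs. (29) and (30), the $L$-loop term of $h$ has degree at most $L-1$ in $\xi$, and hence also in $\sigma$. Setting $\xi=0$ then gives

$$
\hat\mu=\frac\Gamma{2P^2}-\frac\Gamma{4P}+\delta\hat\mu.\tag{32}
$$

Here $\delta\hat\mu$ is regular at one loop and has a pole of order at most $L$ at $L\ge2$ loops. Substituting Eq. (31), we get

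$$
m=1-\frac{g^2}z+g^2\sum_{k\ge0}m_kz^k+\mathcal O(g^4).\tag{33}
$$

Evaluating the residue on the two axes gives, up to $\mathcal O(g^4)$,

$$
h(\sigma,0)=-g^2\sum_{k\ge0}m_k\frac{(-a)^{k+1}}{(k+1)!},\qquad h(0,\xi)=g^2\big[(1-a')e^{-a'}-1\big].\tag{34}
$$

These must be the same function, so $m_k=-(k+2)$. Summing the series in Eq. (33), we obtain

$$
f=-\mathop{\rm Res}_{z=0}\Big[1-\frac{g^2}{z(1-z)^2}+\frac{g^2a'}{z(1-z)^3}\Big]\exp\Big(-\frac az-\frac{a'}{1-z}\Big)+\mathcal O(g^4).\tag{35}
$$

The first term generates the Narayana polynomials found in Ref. [16]. The other two give the next-to-leading logarithms.

For the soft function, $a=a'=\Gamma\ell/4$. With $z=\theta/(1+\theta)$ the exponential becomes $e^{-2a}\sum_{k\in\mathbb Z}(-\theta)^kI_k$, where $I_k=I_k(2a)$ are modified Bessel functions. The three terms contribute $e^{-2a}$ times

$$
\sum_{k\ge1}kI_k,\qquad g^2(I_0-I_1),\qquad-g^2a(I_0-2I_1+I_2).
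$$

The recurrence $kI_k=a(I_{k-1}-I_{k+1})$ then yields

$$
\boxed{\;C=2a\big[e^{-2a}(I_0+I_1)-1\big]+2g^2e^{-2a}\big[(1-2a)I_0+2aI_1\big]+\mathcal O(g^4).\;}\tag{36}
$$

Re-expanding at fixed $\ell$ gives the two highest logarithms at each order:

$$
\begin{aligned}
C={}&2g^2-g^4\big(2\ell^2+8\ell+\dots\big)+g^6\big(2\ell^3+(18+8\zeta_2)\ell^2+\dots\big)\\
&-g^8\Big(\frac53\ell^4+\Big(\frac{80}3+12\zeta_2\Big)\ell^3+\dots\Big)+\dots
\end{aligned}\tag{37}
$$

The first line agrees with the large-$|x|$ expansion of the results of Refs. [1, 3]. Although the $L$-loop term grows like $\ell^L$, the resummed coefficient behaves as $-2a+2\sqrt{a/\pi}$ at large $a$. At this accuracy the logarithms do not change the power $\tau^2$ with which the regulator is removed.

## VI. Conclusions

We have shown that the fully differential soft function is a ratio of closed null polygons. In planar SYM this determines it to all orders up to the threshold normalization, and so realizes the exact solution anticipated in Ref. [1] in terms of the hexagon remainder function. Its known kinematic dependence moves from three loops to eight. We also obtained the difference of the TMD and threshold constants and resummed the first power correction.

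Two limitations remain. Eq. (21) does not fix $c^s$ and $c^\perp$ separately. Also, while Eq. (13) holds in QCD, its evaluation used conformal symmetry. If the principle of maximal transcendentality [20] continues to hold, Eqs. (1) and (22) give the highest-weight, leading-color part of the corresponding four-loop QCD quantities. This last statement is a conjecture, supported by the three-loop results of Ref. [3].

## Appendix A: Fixed-Order Data

The adjoint soft functions [1, 3], at $\mu=1/\tau$, with color factors removed and HPL argument $x$, are

$$
S_2-c_2^s=-8\zeta_2H_2-8H_4-8H_{2,2}-16H_{3,1}-16H_{2,1,1},
$$

$$
\begin{aligned}
S_3-c_3^s={}&120\zeta_4H_2+16\zeta_2(H_4+3H_{2,2}+4H_{3,1}+6H_{2,1,1})\\
&+8\big(6H_6+3H_{2,4}+5H_{3,3}+9H_{4,2}+16H_{5,1}+2H_{2,1,3}\\
&\qquad+7H_{2,2,2}+10H_{2,3,1}+10H_{3,1,2}+18H_{3,2,1}+28H_{4,1,1}\\
&\qquad+8H_{2,1,1,2}+12H_{2,1,2,1}+20H_{2,2,1,1}+32H_{3,1,1,1}+24H_{2,1,1,1,1}\big).
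\end{aligned}
$$

The remainder functions [10], with HPL argument $1-u$, are

$$
\delta R^{(2)}=H_4-H_{3,1}+3H_{2,1,1}+H_1(H_3-H_{2,1})-\tfrac12H_2^2,
$$

$$
\begin{aligned}
\delta R^{(3)}={}&-3H_6+2H_{5,1}-9H_{4,1,1}-2H_{3,2,1}+6H_{3,1,1,1}-15H_{2,1,1,1,1}\\
&-\tfrac14H_3^2-\tfrac12H_3H_{2,1}+\tfrac34H_{2,1}^2-\tfrac5{12}H_2^3+\tfrac12H_2(3H_4+3H_{2,1,1}+H_{3,1})\\
&-H_1(3H_5-2H_{4,1}+9H_{3,1,1}+2H_{2,2,1}-6H_{2,1,1,1}-H_2H_3)\\
&-\tfrac14H_1^2\big(3H_4+3H_{2,1,1}-5H_{3,1}+\tfrac12H_2^2\big)-\zeta_4(H_1^2+2H_2)\\
&-\zeta_2\big[H_4+H_{3,1}+3H_{2,1,1}+H_1(H_3+H_{2,1})-H_1^2H_2-\tfrac32H_2^2\big].
\end{aligned}
$$

The cusp anomalous dimension is [21]

$$
\frac\Gamma4=g^2-2\zeta_2g^4+22\zeta_4g^6-(219\zeta_6+8\zeta_3^2)g^8+\Big(\frac{7096}3\zeta_8+32\zeta_2\zeta_3^2+160\zeta_3\zeta_5\Big)g^{10}+\dots
$$

Eqs. (2.27), (2.29) and (2.31)–(2.35) of the second paper in Ref. [12] give, in that paper's convention for multiple zeta values,

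$$
\begin{aligned}
R(1,1,1)={}&-10\zeta_4g^4+\Big(\frac{413}3\zeta_6+8\zeta_3^2\Big)g^6-\big(1884\zeta_8+24\zeta_2\zeta_3^2+40\zeta_3\zeta_5-24\zeta_{5,3}\big)g^8\\
&+\Big(\frac{134224}5\zeta_{10}+544\zeta_4\zeta_3^2+384\zeta_2\zeta_3\zeta_5-1008\zeta_3\zeta_7\\
&\qquad-444\zeta_5^2-48\zeta_2\zeta_{5,3}-192\zeta_{7,3}\Big)g^{10}+\dots
\end{aligned}
$$

## Appendix B: The Gluon Dispersion Relation Near $p=i$

The exact dispersion relation [22], as stated in Eqs. (3.17)–(3.20) of Ref. [19], is the case $j=1$ of

$$
\begin{aligned}
E_j(v)&=j+\int_0^\infty\frac{dr}rK(r)\big(e^{-jr/2}\cos vr-1\big),\\
p_j(v)&=2v+\int_0^\infty\frac{dr}rK(-r)\,e^{-jr/2}\sin vr .
\end{aligned}
$$

The kernel is

$$
K(r)=\frac{K_+(r)}{1-e^{-r}}-\frac{K_-(r)}{e^r-1},\qquad K_\pm(r)=\sum_{k\ {\rm even/odd}}2k\,\kappa_kJ_k(2gr),
$$

where the sums run over positive $k$. The Beisert-Eden-Staudacher equation states that $E_0(v)=p_0(v)=0$ for $v\in[-2g,2g]$. Its solution has $2g\kappa_1=\Gamma$ and $\kappa_k=\mathcal O(g^{k+2})$ for $k\ge2$.

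For $v$ in this interval, evaluate $E_1$ and $p_1$ at $v+i/2$ and subtract the vanishing quantities $E_0(v)$ and $p_0(v)$. A similar passage through the cut is used in Ref. [19]. With $s=-iv$, the result is

$$
P'=\frac12\int_0^\infty\frac{dr}r\,e^{-sr}\big(K_-e^{-r}-K_+\big),\qquad P=-\frac12\int_0^\infty\frac{dr}r\,e^{-sr}\big(K_+e^{-r}+K_-\big).
$$

The integrals follow from

$$
\int_0^\infty\frac{dr}r\,kJ_k(2gr)\,e^{-sr}=w(s)^k,\qquad w(s)=\frac{\sqrt{s^2+4g^2}-s}{2g}.
$$

Define $z=-g/w(s)$ and $z'=g/w(1+s)$. Since $s=g(1/w-w)$, we find

$$
P=\sum_{k\ \rm odd}\kappa_k\Big(\frac gz\Big)^k-\sum_{k\ \rm even}\kappa_k\Big(\frac g{z'}\Big)^k,\qquad P'=P\big|_{z\leftrightarrow z'},\qquad z-\frac{g^2}z+z'-\frac{g^2}{z'}=1.
$$

These formulas continue analytically to the physical sheet near $p=i$, where $\eta=2g^2/z$ is small and held fixed as $g\to0$. Using $g^2=\eta z/2$, both $P/\eta$ and $P'/g^2$ are power series in $\eta$ and $z$, and $P/\eta=1+\mathcal O(g^2)$. The passage from $P$ to $z$ in Eq. (29) is therefore valid order by order, with all functions expanded in ascending powers of $z$.

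At fixed $z$, the terms with $k\ge2$ are $\mathcal O(g^6)$, and

$$
z'=1-z+\frac{g^2}{z(1-z)}+\mathcal O(g^4).
$$

Together with $g\kappa_1=\Gamma/2$, this gives Eq. (31).
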